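\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\SSE}{\mathrm{SSE}}
\newcommand{\mr}{\mathsf r}
\newcommand{\mq}{\mathsf q}
\newcommand{\tO}{\widetilde O}

\title{\bf Inference with Randomized Regression Trees\\ without Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized regression tree (RRT) chooses each split after adding Gaussian noise to the gains of the candidates. Bakshi, Huang, Panigrahi and Dempsey gave a pivot for a leaf mean that is uniform conditional on every possible fit, provided that the errors are normal with a known common variance. We show that this guarantee can fail completely for other errors, and we construct a new pivot, for the same algorithm, that restores it asymptotically. First, the pivot is valid conditional on every fit, however improbable, for bounded responses with unknown and unequal distributions. Second, its range of validity is optimal. For a leaf of size $m$, it allows $e^{o(m)}$ candidate splits at bounded depth, or a depth of order $\log m$, and no method can extend either range in order of magnitude. Third, at bounded depth its intervals have the optimal worst-case order of length. For typical fits, sub-exponential tails suffice, the coverage error is $m^{-1/2}$ up to logarithms, and under normality the new pivot agrees asymptotically with the Gaussian one.
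\end{abstract}

\section{Introduction}

A regression tree partitions the predictor space and reports an average response in each leaf. The leaves are chosen using the responses, so ordinary confidence intervals for their means are not valid. Conditional selective inference addresses this by asking for coverage conditional on the fitted tree.

Bakshi, Huang, Panigrahi and Dempsey \cite{BHPD} introduced randomized regression trees (RRT) for this purpose. Consider a leaf with $m$ observations, sample mean $\bar Y$ and mean parameter $\theta$. Let $\Lambda^{\rm sh}(x)$ be the probability that the algorithm selects the splits leading to this leaf when $x$ is added to every response in it. The main theorem of \cite{BHPD}, their Theorem 4.2, concerns
\begin{equation}\label{eq:gauss}
P^{\rm G}(\vartheta)=\frac{\int_{-\infty}^0 e^{-m(\bar Y+x-\vartheta)^2/2\sigma^2}\Lambda^{\rm sh}(x)\,dx}{\int_{-\infty}^{\infty} e^{-m(\bar Y+x-\vartheta)^2/2\sigma^2}\Lambda^{\rm sh}(x)\,dx}.
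\end{equation}
It states that $P^{\rm G}(\theta)$ is uniform conditional on any fit, if the errors are independent $\mathcal N(0,\sigma^2)$ variables. The authors leave other types of data to future work.

In this paper we remove normality, the known variance and homoskedasticity, and keep a guarantee for \emph{every} fit. Our pivot reweights the observations in the leaf instead of shifting them. Let $L$ be the depth of the leaf, let $e^\lambda$ bound the number of candidate splits at a node, and let $\pi$ be the probability of the fit. With $n$ observations and $p$ predictors one can take $\lambda=\log(np)$. For randomization of unit variance, our results are as follows.
\begin{enumerate}
\item If the responses lie in an interval of length $B\ge1$, the conditional coverage error is at most a constant times $e^{CLB^4}(\lambda/m)^{1/12}$, whatever the design and whatever $\pi$ (Theorem~\ref{thm:main}). The method does not need to know $B$.
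\item For bounded $L$ and $B$, the intervals have expected length of order at most
\[
m^{-1/2}\bigl[\lambda\min\{m,\lambda+\log(1/\pi)\}\bigr]^{1/4},
\]
and this order cannot be improved (Theorems~\ref{thm:length} and~\ref{thm:lower}). No method has valid, shrinking intervals for every fit if $\lambda$ is of order $m$, if $LB^4\ge C\log m$, or if boundedness is weakened to sub-Gaussian tails.
\item For typical fits, sub-exponential tails suffice and the coverage error is nearly $m^{-1/2}$ (Theorem~\ref{thm:typical}). If the errors are in fact normal, nothing is lost to first order relative to \eqref{eq:gauss} (Theorem~\ref{thm:equiv}).
\end{enumerate}

The new pivot is approximate, whereas \eqref{eq:gauss} is exact in its model. We do not claim that the exponent $1/12$ is optimal, and we have neither computed the constants nor run simulations.

\section{Worked Example and Other Related Work}\label{sec:example}

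\noindent\textbf{Example.} Take four blocks $\cR,A_0,A_1,A_2$ of $m$ observations each, and let the predictor $X^k$ be the indicator of $\cR\cup A_k$. The gain of a split is the reduction in the sum of squares, divided by the square root of the node size. If $\cR$ has sample mean $\bar y$, the gain of $X^k$ at the root is
\begin{equation}\label{eq:blocks}
G_k=\frac{\sqrt m}{8}(\bar y+\beta_k)^2,\qquad \beta_k=\bar Y_{A_k}-\sum_{j\ne k}\bar Y_{A_j}.
\end{equation}
Use only $X^0$ and $X^1$. Let the block means be $0,0,7,-7$, and let the errors be independent random signs, so that $\sigma=1$. Consider the fit that splits on $X^0$ and then on $X^1$. Its leaves are the four blocks, so normality is the only assumption of \cite{BHPD} that fails.

With standard normal randomization, this fit is selected with probability $\Phi(-D/\sqrt2)$, where $D=G_1-G_0$. Since $\beta_1\pm\beta_0\ge8$, we have $D\ge4\sqrt m$ and $dD/d\bar y\ge2\sqrt m$ for $\bar y\ge-2$. The inequality $\phi(z)/\Phi(z)\ge-z$ then gives
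\begin{equation}\label{eq:slope}
\frac{d}{d\bar y}\log\Phi(-D/\sqrt2)\le-4m\qquad(\bar y\ge-2).
\end{equation}
As $\bar Y\ge-1$, the logarithm of the integrand in \eqref{eq:gauss}, at the true value $\theta=0$, has slope at most $-2m$ for $x\ge-1$. Hence $P^{\rm G}(\theta)\ge1-e^{-2m}$ for every possible data set. The conditional coverage of the $1-\alpha$ interval is \emph{zero} once $e^{-2m}<\alpha/2$.

This fit is exponentially rare. Conditioning on it changes the law of each response by an amount of order one, and such a change need not be a shift. Theorem~\ref{thm:main} applies to this fit and gives coverage tending to $1-\alpha$.

\medskip
\noindent\textbf{Other related work.} Exact inference for non-randomized trees under normality is due to Neufeld, Gao and Witten \cite{NGW}. Nakamura treats Gaussian interaction trees with known unequal variances \cite{Nak2}, and exact tests of homogeneity for binary outcomes \cite{Nak1}. The selective limit theorems in \cite{TT,Pan,BDP,PPW} dispense with normality, but restrict the selection probability, the parameters or the type of randomization.

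The closest work is that of Bakshi and Panigrahi \cite{BP}. They obtain asymptotically valid pivots, with no condition on the probability of the fit, for Bernoulli outcomes and splits drawn by an exponential mechanism. Bakshi, Gao, Gao and Panigrahi \cite{BGGP} use such a mechanism for nonparametric inference on winners. Both papers use a different randomization from the RRT. We keep the RRT, for which the example shows that a different pivot is needed. Bounds on interval length under additive Gaussian randomization of Gaussian data appear in \cite{KL}.

Several of our ingredients have earlier sources. One-parameter reweighting of a sample is the idea of nonparametric tilting \cite{Efr}. Correction by the gradient of a log selection probability appears in selective maximum likelihood \cite{PT}. Proposition~\ref{prop:identity} is analogous to the inverse-intensity weighting of Gibbs point processes \cite{SG}. The limited influence of one observation on a Gaussian noisy maximum of bounded scores was shown in \cite{LPB}. The distributional approximation follows the pattern of Stein's method \cite{CGS}.

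\section{RRT algorithm and model fit}

\subsection{RRT algorithm}

The data are $(X_i,Y_i)\in\mathbb R^p\times\mathbb R$ for $i\le n$. A region $P$ with $n_P$ observations has a finite set $\chi_P$ of candidate splits, one for each predictor and each distinct admissible threshold. The RRT selects the maximizer of $G(P,s)+W(s)$ over $s\in\chi_P$. Here $G$ is the gain described in Section~\ref{sec:example}, and the $W(s)$ are fresh independent $\mathcal N(0,\tau^2)$ variables. Splitting stops according to a rule based on depth and node size. Dividing the responses by $\sqrt\tau$, we assume $\tau=1$. We fix $\lambda\ge1$ with $|\chi_P|\le e^\lambda$ for all $P$.

\subsection{Nonparametric TREE-model}

Fix a possible fit and a leaf $\cR$ of it, and label the observations in $\cR$ by $1,\dots,m$, where $m\ge2$. Let $P_1,\dots,P_L$ be the ancestors of $\cR$, with sizes $n_l\ge m$ and selected splits $s_l$. Let $\cE$ be either the event that the whole fit is selected, or the event that $s_1,\dots,s_L$ are selected. Write $\pi=\PP(\cE)$ and $\QQ=\PP(\,\cdot\mid\cE)$. The following is assumed throughout Section~\ref{sec:pivot}.

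\begin{assumption}\label{ass}
The observations are independent. The candidate sets, and the nodes of the fit to which each observation belongs, are non-random. For $i\le m$, $\EE Y_i=\theta$.
\end{assumption}

For a fixed design, this is the TREE-model of \cite{BHPD} with arbitrary independent errors and with no restriction on the means outside $\cR$.

The assumption also covers i.i.d.\ pairs with an \emph{arbitrary} regression function, provided that the candidate thresholds come from a grid fixed in advance. (A candidate with an empty child has gain zero.) Indeed, it holds after conditioning on the nodes to which each observation belongs, and the target is then the population mean $\theta=\EE[Y\mid X\in\cR]$.

\section{Nonparametric pivot for inference}\label{sec:pivot}

\subsection{Construction of the pivot}

Give the observations in $\cR$ weights $w\in[0,\infty)^m$, and give all others weight one. For a set $A$ of observations, let $\SSE_A(w)=\min_c\sum_{j\in A}w_j(Y_j-c)^2$. Let $\SSE_{l,s}$ be the sum of this quantity over the two children of $P_l$ under the split $s$. Define
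\[
b_{l,s}(w)=\frac{\SSE_{l,s}(w)-\SSE_{l,s_l}(w)}{\sqrt{n_l}},\qquad
\Lambda_l(w)=\int\prod_{s\ne s_l}\Phi\{x+b_{l,s}(w)\}\,\phi(x)\,dx .
\]
At $w=\one=(1,\dots,1)$, this is the probability of selecting $s_l$ given the data, as in \cite[Proposition 4.3]{BHPD}. Put $\Lambda=\prod_l\Lambda_l$, $F=\log\Lambda$, $\ell_l=-\log\Lambda_l$ and $\ell=\sum_l\ell_l$. We measure the influence of one observation on the selection by
\[
a(w)=\rho+\sum_{l=1}^L\sqrt{\frac{1+\ell_l(w)}{n_l}},\qquad \rho=\sqrt{\lambda/m},\qquad a=a(\one).
\]

To undo the selection, we first downweight the observations that made the fit more likely. With $h=\nabla F(\one)$, set
\begin{equation}\label{eq:def1}
M=\sum_{j\le m}e^{-h_j},\qquad \omega_j=\frac{e^{-h_j}}M,\qquad \hat\theta=\sum_{j\le m}\omega_jY_j,\qquad v_j=\omega_j(Y_j-\hat\theta).
\end{equation}
We then move the weights in the direction $v$. Draw $\zeta\sim\mathcal N(0,1)$ independently of everything else, and set
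\begin{equation}\label{eq:def2}
\begin{gathered}
\gamma=\max(a,m^{-2/5})^{2/3}\rho^{1/2},\qquad S^2=\|v\|_2^2+\gamma^2,\\
R(t)=F(\one+tv)-F(\one)-t\,h^\top v,\\
H(t)=\tfrac12S^2t^2+t(\hat\theta+\gamma\zeta-\vartheta)-R(t).
\end{gathered}
\end{equation}
Negative weights, if any, are replaced by zero. The noise $\gamma\zeta$ dominates the second-order errors of the correction. With $t_*=m^{3/4}$, the pivot and the interval are
\[
\widehat P(\vartheta)=\frac{\int_{-t_*}^0e^{-H(t)}dt}{\int_{-t_*}^{t_*}e^{-H(t)}dt},\qquad
\widehat C_\alpha=\Bigl\{\vartheta:\ \frac\alpha2\le\widehat P(\vartheta)\le1-\frac\alpha2\Bigr\}.
\]
The normalized integrands form an exponential family in $\vartheta$. Thus $\widehat P$ decreases continuously from one to zero, and $\widehat C_\alpha$ is an interval. As for \eqref{eq:gauss}, each value of the integrand is computed from $L$ univariate integrals.

\subsection{Validity conditional on every fit}

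We need bounds on the selection probability that remain useful when it is very small. Below, $C$ and $c$ are positive absolute constants that may change from line to line. Let $\mr=\phi/\Phi$ and $\mq=-\mr'$, so that $\mq(z)=\mr(z)\{z+\mr(z)\}$. We use two classical facts: $\mq$ is decreasing with values in $(0,1)$ \cite{Sam}, and a marginal of a log-concave function is log-concave \cite{Pre}.

\begin{lemma}\label{lem:argmax}
Let $\Psi(b)=\log\int\prod_{j=1}^k\Phi(x+b_j)\phi(x)\,dx$, where $k\le e^\lambda$. Then $\Psi$ is concave, and
\[
\|\nabla\Psi\|_1\le\sqrt{2|\Psi|},\qquad
|y^\top\nabla^2\Psi\,y'|\le C\sqrt{\lambda(1+|\Psi|)}\,\|y\|_\infty\|y'\|_\infty .
\]
In particular, $\sqrt{2|\Psi|}$ is $1$-Lipschitz for $\|\cdot\|_\infty$.
\end{lemma}

\begin{proof}
The integrand is jointly log-concave, so $\Psi$ is concave. Let $Z$ have density proportional to the integrand. Then $\partial_j\Psi=\EE\,\mr(Z+b_j)\ge0$, and integration by parts gives $\sum_j\partial_j\Psi=\EE Z$. The density of $Z$ is at most $e^{|\Psi|}\phi$. By Jensen's inequality, $s\,\EE Z\le|\Psi|+s^2/2$ for all $s$, which gives the first bound.

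Next, $0\le-y^\top\nabla^2\Psi\,y\le\|y\|_\infty^2\sum_j\EE\,\mq(Z+b_j)$, since the omitted term is minus a variance. Let $z_0=\sqrt{2\lambda}$. The function $z+\mr(z)$ increases, so $\mq(z)\le(z_0+1)\mr(z)$ for $z\le z_0$. For $z>z_0$ we have $\mq(z)\le\mq(z_0)\le(z_0+1)e^{-\lambda}$. The sum is therefore at most $(z_0+1)(\sqrt{2|\Psi|}+1)$. The case $y\ne y'$ follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma transfers these bounds to $F$, with no lower limit on the sizes of the candidate children. Let $e_i$ be the $i$th unit vector, and put
\begin{gather*}
\cW_i=\{w\in[0,2]^m:w_j\ge\tfrac12\text{ for }j\ne i\},\\
r_j(w)=F(w-w_je_j)-F(w)+w_j\partial_jF(w).
\end{gather*}
Proofs omitted from the main text are in the Supplementary Material.

\begin{lemma}\label{lem:F}
Suppose that all responses lie in an interval of length $B\ge1$. For $w,w'\in\cW_i$ and $j\le m$:
\begin{enumerate}
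\item[(i)] $|a(w)-a(w')|\le B^2\min(L/m,\,a/\sqrt m)\,\|w-w'\|_1$;
\item[(ii)] $|\partial_jF(w)|\le CB^2a(w)$ and $\nabla^2F(w)\preceq CB^2a(w)I$;
\item[(iii)] $\|\nabla\partial_jF(w)\|_2\le CB^4\sqrt m\,\rho\,a(w)$;
\item[(iv)] $\sum_{k\le m}|r_k(w)|\le CB^6m\rho\,a(w)$ if $w\in[1/2,2]^m$.
\end{enumerate}
\end{lemma}

Independence enters through the following identity, in which $\pi$ does not appear.

\begin{proposition}\label{prop:identity}
If $i\le m$ and $g_i$ is a bounded function of $\zeta$ and of the observations other than the $i$th, then
\[
\EE_\QQ\Bigl[(Y_i-\theta)\frac{\Lambda(\one-e_i)}{\Lambda(\one)}\,g_i\Bigr]=0 .
\]
\end{proposition}

\begin{proof}
Internal nodes that are not ancestors of $\cR$ are disjoint from it. Hence $\PP(\cE\mid\text{data})=\Lambda_0\Lambda(\one)$, where $\Lambda_0\le1$ depends only on observations outside $\cR$. The expectation equals $\pi^{-1}\EE[(Y_i-\theta)\Lambda_0\Lambda(\one-e_i)g_i]$. The first factor is centered and independent of the others.
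\end{proof}

To use the identity, we need the effect of deleting one observation. A superscript $i$ denotes a quantity in \eqref{eq:def1}--\eqref{eq:def2} computed at $\one-e_i$ in place of $\one$, with the $i$th term omitted from the sums and $\omega^i_i=v^i_i=0$. The numbers $m$ and $n_l$ are unchanged. Thus $M^i$ and $H^i$ do not depend on $(X_i,Y_i)$. Put
\[
\epsilon=\sqrt{a\rho},\qquad \eta=\frac{\epsilon^2}S,\qquad \xi=\max_i\Bigl|\frac{\gamma^i}\gamma-1\Bigr|,\qquad \delta=\frac{\eta^2+\xi}S .
\]

Fix $u\in(0,1)$, and let $C_u$ denote constants depending only on $u$. We write $K$ for any quantity of the form $C_u(BL)^Ce^{CB^2a}$. Call the data \emph{regular} if $\theta$ and all responses lie in an interval of length $B\ge1$, and $K_0(\lambda/m)^{1/12}\le1$. Here $K_0$ has the form of $K$, with constants so large that the finitely many expressions $K\rho^{1/2}$ and $Km^{-1/4}$ in the proofs are as small as required.

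For regular data, Lemma~\ref{lem:F}(i)--(ii) and the inequality $\rho\le a$ give
\begin{equation}\label{eq:sizes}
\begin{gathered}
\frac1{Km}\le\omega_j\le\frac Km,\qquad |v_j|\le\frac Km,\qquad m^{-1/2}\le\rho\le\epsilon\le K,\\
m^{-31/60}\le\gamma\le S\le K\epsilon,\qquad \xi\le Km^{-3/5}.
\end{gathered}
\end{equation}
For the upper bound on $S$, note that $\gamma=a^{1/6}\epsilon$ if $a\ge m^{-2/5}$, and $\gamma\le\rho$ otherwise. Since $\eta^2/S\le\epsilon^4/\gamma^3\le\rho^{1/2}$, it follows that
\begin{equation}\label{eq:delta}
\epsilon\le K\eta,\qquad \eta\le K\min(\delta,\rho^{1/2}),\qquad \delta\le K(\lambda/m)^{1/12}.
\end{equation}

\begin{proposition}\label{prop:expand}
Let the data be regular. For $|t|\le t_*$, with $D_i=H^i-H$ and $\Pi=(1+S|t|)^3$:
\begin{enumerate}
\item[(i)] $H''(t)\ge S^2/4$ and $(H^i)''(t)\ge S^2/4$;
\item[(ii)] $|D_i(t)|\le K\{\eta+\xi(1+|\zeta|)\}\Pi$ and $|D_i'(0)|\le KS(\eta+\xi|\zeta|)$;
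\item[(iii)] $\bigl|\sum_iv_iD_i(t)-\{H'(0)-H'(t)+\gamma^2t\}\bigr|\le KS\delta(1+|\zeta|)\Pi$;
\item[(iv)] $\sum_i\bigl|\Lambda(\one-e_i)/\{\Lambda(\one)M^i\}-\omega_i\bigr|\le K\epsilon^2$.
\end{enumerate}
\end{proposition}

Part (iii) is the key step: deletions, combined with the coefficients $v_i$, act on $H$ like a translation. Proposition~\ref{prop:identity} can then take the place of Gaussian integration by parts, which gives the next result.

\begin{proposition}\label{prop:stein}
There is a quantity $K_1$ of the form $K$ with the following property. Let $\cG$ be an event determined by the data, on which the data are regular and $K_1\delta\le\bar\delta$ for a constant $\bar\delta$. Suppose that
\begin{equation}\label{eq:bad}
\EE_\QQ\Bigl[1_{\cG^c}\Bigl\{1+\sum_{i\le m}|Y_i-\theta|\frac{\Lambda(\one-e_i)}{\Lambda(\one)}\Bigr\}\Bigr]\le\bar\delta .
\end{equation}
Then $|\QQ\{\widehat P(\theta)\le u\}-u|\le C_u\bar\delta$. The same holds with $\widehat P(\theta)<u$.
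\end{proposition}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that all responses take values in a fixed interval of length $B\ge1$. For every design, every fit, every leaf and every $u\in(0,1)$,
\[
\bigl|\PP\{\widehat P(\theta)\le u\mid\cE\}-u\bigr|\le C_u\,e^{CLB^4}\Bigl(\frac\lambda m\Bigr)^{1/12}.
\]
The same bound, with a constant $C_\alpha$, holds for $|\PP(\theta\in\widehat C_\alpha\mid\cE)-(1-\alpha)|$.
\end{theorem}

\begin{proof}
We may assume that the right-hand side is at most one, so $\lambda\le m$. When all gains are equal, a split is selected with probability at least $e^{-\lambda}$. Also $|b_{l,s}(\one)|\le B^2\sqrt{n_l}$. Lemma~\ref{lem:argmax} gives $\sqrt{\ell_l(\one)}\le\sqrt\lambda+B^2\sqrt{n_l}$, and hence
\begin{equation}\label{eq:amax}
a\le4LB^2,\qquad K\le C_ue^{CLB^4}.
\end{equation}
If the constants in the theorem are large enough, every data set is therefore regular. Apply Proposition~\ref{prop:stein} with $\cG$ the sure event, and use \eqref{eq:delta}.
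\end{proof}

\subsection{Length and efficiency}

\begin{theorem}\label{thm:length}
In the setting of Theorem~\ref{thm:main}, if $C_\alpha e^{CLB^4}(\lambda/m)^{1/12}\le1$, then
\[
\EE\bigl[\,|\widehat C_\alpha|\ \big|\ \cE\bigr]\le C_\alpha e^{CLB^4}\,
\frac{\bigl[\lambda\min\{m,\lambda+\log(1/\pi)\}\bigr]^{1/4}}{\sqrt m}.
\]
\end{theorem}

More can be said for fits that are not extremely rare. Put
\[
\Xi=L+\lambda+\log n+\log(1/\pi).
\]
There are at most $(2e^\lambda)^L$ paths of length $L$, so those with $\pi<e^{-3L\lambda}$ have total probability at most $e^{-L\lambda}$. Conditional on any other path, $\Xi=O(L\lambda+\log n)$. The same count applies to whole fits, with the number of leaves in place of $L$.

\begin{theorem}\label{thm:typical}
Suppose that Assumption~\ref{ass} holds, that $\EE e^{|Y_i|/\sigma_1}\le2$ for $i\le n$, and that $m^{-1}\sum_{i\le m}\operatorname{Var}Y_i\ge\sigma_0^2>0$. Then
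\[
\bigl|\PP\{\widehat P(\theta)\le u\mid\cE\}-u\bigr|\le C'\,\Xi^C/\sqrt m,
\]
where $C'$ depends only on $u,\sigma_0,\sigma_1$.
\end{theorem}

\begin{theorem}\label{thm:equiv}
Consider fixed designs with $Y\sim\mathcal N(\mu,\sigma^2I_n)$, where $\sigma$ is fixed, $\|\mu\|_\infty$ is bounded and $\mu_i=\theta$ in $\cR$. If $m\to\infty$ and $\Xi=m^{o(1)}$, then
\[
\sup_\vartheta|\widehat P(\vartheta)-P^{\rm G}(\vartheta)|\to0
\]
in probability conditional on $\cE$.
\end{theorem}

In this case, with conditional probability tending to one, $\widehat C_\alpha$ is nested between the intervals of \cite{BHPD} at levels $1-\alpha\pm o(1)$, although it does not use $\sigma$.

\section{Limits of conditional inference}

The restrictions in Theorems~\ref{thm:main} and~\ref{thm:length} apply to every method. Say that a family of laws \emph{forces length $x$} for a given fit and leaf if the following holds. Every possibly randomized interval with conditional coverage at least $3/4$ throughout the family has, under one of the laws, length at least $x$ with conditional probability at least $1/4$.

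\begin{theorem}\label{thm:lower}
For all sufficiently large even $m$, there are fixed designs, fits and leaves of size $m$ with the following properties. In (a)--(c), the laws satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] Let $k\ge m$ and $\log k\le g^2\le m$. With $n=4m$, $p=2k+1$, $L=2$ and $B=6$, two laws with $\log(1/\pi)\le Cg^2$ force length $c(g^2\log k)^{1/4}/\sqrt m$.
\item[(b)] Let $2\le L\le m$, $B\ge1$ and $LB^4\ge C\log m$. With $n\le3m$ and $p=L$, two laws with responses in $[0,B]$ force length $B/4$.
\item[(c)] With $L=1$ and two candidate splits, two laws with $\EE e^{Y_i^2}\le e^4$ for all $i$ force length $1/2$.
\item[(d)] For the fit in Section~\ref{sec:example} and the target $m^{-1}\sum_{i\le m}\EE Y_i$, the family of all laws with independent responses in $[-8,8]$ forces length $1/2$.
\end{enumerate}
\end{theorem}

Part (a) matches Theorem~\ref{thm:length} for $p\ge2m+1$, over the whole range from polynomially small to exponentially small $\pi$. Taking $g^2=m$, and adding constant predictors if necessary, it also forces constant length whenever $\log p$ is of order $m$ or larger. Thus, for fixed $L\ge2$ and $B\ge6$, valid intervals that shrink for every design and every fit exist exactly when $\lambda=o(m)$.

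If $\lambda\le m^{1-c}$, Theorem~\ref{thm:main} allows $LB^4$ to be a small multiple of $\log m$, and (b) rules out a large multiple. Parts (c) and (d) show that a guarantee for every fit needs both boundedness and, for a fixed design, a restriction on the means within the leaf.

\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix

\section{Proofs of main results}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
If $|A|\le1$, then $\SSE_A\equiv0$. Otherwise the total weight $W_A$ of $A$ is at least $|A|/4$ on $\cW_i$. With $\bar Y_A$ the weighted mean, for $j,k\in A$,
\[
\partial_j\SSE_A=(Y_j-\bar Y_A)^2,\qquad \partial_j\partial_k\SSE_A=-2(Y_j-\bar Y_A)(Y_k-\bar Y_A)/W_A .
\]
The second derivatives are at most $8B^2/|A|$ in absolute value. Hence
\begin{equation}\label{eq:b}
|\partial_jb_{l,s}|\le\frac{B^2}{\sqrt{n_l}},\qquad
\|\nabla^2b_{l,s}\|_{\rm op}\le\frac{16B^2}{\sqrt{n_l}},\qquad
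|\partial_j^2b_{l,s}|\le\frac{k_{l,s,j}B^2}{\sqrt{n_l}},
\end{equation}
where the $k_{l,s,j}\ge0$ do not depend on $w$ and $\sum_jk_{l,s,j}\le32$.

By Lemma~\ref{lem:argmax}, $\sqrt{\ell_l}$ and $\sqrt{1+\ell_l}$ are Lipschitz for $\|\cdot\|_1$ with constant $B^2/\sqrt{n_l}$. Since $\sum_ln_l^{-1}\le\min(L/m,a/\sqrt m)$, this proves (i).

Write $F=\sum_l\Psi_l(b_l)$. The gradient bound in (ii) follows from Lemma~\ref{lem:argmax} and \eqref{eq:b}. By the chain rule,
\begin{equation}\label{eq:chain}
\partial_j\partial_kF=\sum_l(\partial_jb_l)^\top\nabla^2\Psi_l\,\partial_kb_l+\sum_l\nabla\Psi_l^\top\partial_j\partial_kb_l .
\end{equation}
The first matrix is negative semidefinite, with entries bounded by
\[
CB^4\sum_l\frac{\sqrt{\lambda\{1+\ell_l(w)\}}}{n_l}\le CB^4\rho\,a(w).
\]
The second has operator norm at most $CB^2a(w)$. This proves (ii), and also (iii) because $\sqrt m\rho\ge1$.

For (iv), let $w'$ lie on the segment from $w$ to $w-w_je_j$. Then $\sqrt{1+\ell_l(w')}\le3B^2\sqrt{1+\ell_l(w)}$, so Lemma~\ref{lem:argmax} gives
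\[
\|\nabla\Psi_l(b_l(w'))-\nabla\Psi_l(b_l(w))\|_1\le CB^4\sqrt{\lambda\{1+\ell_l(w)\}/n_l}.
\]
Using this in \eqref{eq:chain},
\[
|r_j(w)|\le2\sup_{w'}|\partial_j^2F(w')|\le CB^6\rho\,a(w)+2B^2\sum_l\sum_s\frac{|\partial_s\Psi_l(b_l(w))|\,k_{l,s,j}}{\sqrt{n_l}} .
\]
The last term sums over $j$ to at most $CB^2a(w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expand}]
\textbf{Step 1: the weights.} Fix $i$. Put $\Delta_j=h^i_j-h_j$ for $j\ne i$, and $\Delta_i=0$. On the segment from $\one$ to $\one-e_i$, Lemma~\ref{lem:F}(i) gives $a/2\le a(w)\le2a$. By Lemma~\ref{lem:F}(ii)--(iii),
\[
\|\Delta\|_\infty\le CB^2a,\qquad \|\Delta\|_2^2\le Km\epsilon^4,\qquad \|\Delta\|_1\le Km\epsilon^2 .
\]
Using \eqref{eq:sizes} and $\sum_jv_j=0$, we get
\begin{align}
M^i/M&=\sum_{j\ne i}\omega_je^{-\Delta_j}=1+O(K\epsilon^2),\label{eq:M}\\
\hat\theta^i-\hat\theta&=\frac M{M^i}\sum_{j\ne i}v_je^{-\Delta_j}=-v_i-\Delta^\top v+O(K\epsilon^4)=O(K\epsilon^2).\label{eq:theta}
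\end{align}
Consequently $\|v^i\|_\infty\le K/m$ and $\|v^i-v\|_1\le K\epsilon^2$, so that
\begin{equation}\label{eq:S}
|(S^i)^2-S^2|\le K\epsilon^2/m+3\xi\gamma^2\le K(\eta^2+\xi)S^2\le S^2/2 .
\end{equation}
Since $D_i'(0)=\hat\theta^i-\hat\theta+(\gamma^i-\gamma)\zeta$, the second bound in (ii) follows from \eqref{eq:theta}.

The ratio in (iv) equals $\omega_ie^{r_i(\one)}M/M^i$, and $|r_i(\one)|\le CB^2a$. So (iv) follows from \eqref{eq:M} and Lemma~\ref{lem:F}(iv).

\textbf{Step 2: convexity.} For $|t|\le t_*$, the entries of $tv$ and $tv^i$ are at most $Km^{-1/4}\le1/2$ in absolute value. Thus both paths stay in $\cW_i$. Lemma~\ref{lem:F}(i)--(ii) give
\[
R''(t)\le CB^2(a+Km^{-1/4})\|v\|_2^2 .
\]
Since $\|v\|_2^2/S^2\le\min\{1,K/(m\gamma^2)\}$ and $\gamma^2\ge a^{4/3}\rho$,
\[
a\|v\|_2^2/S^2\le a\{K/(m\gamma^2)\}^{3/4}\le K(m\rho)^{-3/4}\le Km^{-3/8}.
\]
Hence $R''\le S^2/2$. The same argument gives $(R^i)''\le(S^i)^2/2$. Together with \eqref{eq:S}, this proves (i).

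\textbf{Step 3: the expansion.} Let $w=\one-se_i$ with $0\le s\le1$. Let $x$ satisfy $|x_j|\le\max(|v_j|,|v_j^i|)$ for all $j$, and $w+tx\in\cW_i$. Then $\|x\|_2\le\min(3S,K/\sqrt m)$. By Lemma~\ref{lem:F}(i), $a(\cdot)\le Ka(1+S|t|)$ between $w$ and $w+tx$. Lemma~\ref{lem:F}(iii) then gives
\begin{equation}\label{eq:lip}
\|\nabla F(w+tx)-\nabla F(w)\|_\infty\le K\epsilon^2|t|(1+S|t|)\le K\eta(1+S|t|)^2 .
\end{equation}
In particular, this bounds $d_i(t)=\partial_iF(\one+tv)-h_i$.

Let $\widetilde R^i$ be defined like $R^i$, with the direction $v-v_ie_i$ in place of $v^i$. By the mean value theorem and \eqref{eq:lip},
\[
|R^i(t)-\widetilde R^i(t)|\le K\eta(1+S|t|)^2\,|t|\,\|v^i-v\|_1\le K\eta^2\Pi .
\]
The point $\one-e_i+t(v-v_ie_i)$ is $\one+tv$ with its $i$th weight set to zero. So the definition of $r_i$ gives exactly
\[
\widetilde R^i(t)-R(t)=-(1+tv_i)d_i(t)-t\Delta^\top v+r_i(\one+tv)-r_i(\one).
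\]
Here $|tv_i|\le K\eta S|t|$, so $|tv_id_i(t)|\le K\eta^2\Pi$. Combine these facts with \eqref{eq:theta} and \eqref{eq:S}. The two terms $t\Delta^\top v$ cancel, and we obtain
\begin{equation}\label{eq:D}
D_i(t)=-tv_i+d_i(t)-r_i(\one+tv)+r_i(\one)+O\bigl(K\{\eta^2+\xi(1+|\zeta|)\}\Pi\bigr).
\end{equation}

Multiply by $v_i$ and sum over $i$. The first two terms give
\[
-t\|v\|_2^2+R'(t)=H'(0)-H'(t)+\gamma^2t .
\]
By Lemma~\ref{lem:F}(iv) and \eqref{eq:delta}, the terms in $r_i$ contribute at most $K\epsilon^2\Pi\le K\eta^2\Pi$. This proves (iii).

Finally,
\[
r_i(\one+tv)=(1+tv_i)\int_0^1\bigl\{\partial_iF(\one+tv)-\partial_iF(\one-se_i+t(v-sv_ie_i))\bigr\}\,ds .
\]
By \eqref{eq:lip}, the integral is $r_i(\one)+O(K\eta\Pi)$. As $|r_i(\one)|\le K$ and $|tv_i|\le\min(1/2,K\eta\Pi)$, we get $|r_i(\one+tv)-r_i(\one)|\le K\eta\Pi$. The first bound in (ii) now follows from \eqref{eq:D}.
\end{proof}

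For a function $H$ on $[-t_*,t_*]$, let $N_-$ and $N_+$ be the integrals of $e^{-H}$ over $[-t_*,0]$ and $[0,t_*]$. Put $N=N_-+N_+$, $U=N_-/N$ and $u_0=\min(u,1-u)$. Call the left side \emph{active} if $U\le1-u_0/2$, and the right side active if $U\ge u_0/2$.

\begin{lemma}\label{lem:active}
Suppose that $H(0)=0$, $H''\ge S^2/4$ and $S\ge m^{-31/60}$. On an active side,
\[
N_\pm\le\frac{C_u}{S+|H'(0)|},\qquad \int_\pm\Pi^2e^{-H}\le C_uN_\pm,\qquad e^{-H(\pm t_*)}\le\frac{C_u}m .
\]
\end{lemma}

\begin{proof}
By symmetry, take the left side and let $t\le0$. Put $T=H'(0)$ and $A=2/u_0$, so that $N_-\le AN_+$. If $T\le0$, then $H(t)\ge|Tt|$. If $T>0$, then $TN_-\le ATN_+\le A$, and
\[
e^{-H(t)}-1=\int_t^0H'e^{-H}\le TN_- .
\]
In both cases, $|T|N_-\le A$ and $e^{-H(t)}\le1+A$. Strong convexity now gives
\[
H(t)\ge2H(t/2)+S^2t^2/16\ge S^2t^2/16-2\log(1+A).
\]
The first and third bounds follow.

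If $2N_-\le t_*$, then $H(-2N_-)\ge\log2$, because otherwise $e^{-H}>1/2$ on $[-2N_-,0]$. By convexity, $e^{-H(t)}\le2(1+A)2^{-|t|/(2N_-)}$ on the whole left side. This is also true when $2N_->t_*$. Since $SN_-\le C_u$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stein}]
Take $\vartheta=\theta$, so that $U=\widehat P(\theta)$, and put $T=H'(0)=\hat\theta+\gamma\zeta-\theta$.

\textbf{Step 1: test functions.} Let $0<\kappa\le u_0/8$ and $u-2\kappa\le z\le u+\kappa$. Choose a smooth nonincreasing $f_z$, equal to $1$ on $[0,z]$ and to $0$ on $[z+\kappa,1]$, with $|f_z'|\le2/\kappa$ and $\int_0^1f_z=z+\kappa/2$. Define
\[
\psi(x)=\int_0^x\{f_z(y)-z-\kappa/2\}\,dy\ge0,\qquad \Gamma(H)=N\psi(U).
\]
The partial derivatives of $\Gamma$ with respect to $N_-$ and $N_+$ are
\[
\Gamma_-=\psi(U)+(1-U)\psi'(U),\qquad \Gamma_+=\psi(U)-U\psi'(U).
\]
They are bounded by $2$, and $\Gamma=\Gamma_-N_-+\Gamma_+N_+$. Moreover $\Gamma_-=0$ for $U\ge z+\kappa$, and $\Gamma_+=0$ for $U\le z$. Thus only active sides contribute to $\Gamma$ and to its derivatives. By Proposition~\ref{prop:identity},
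\[
\Sigma=\sum_{i\le m}(Y_i-\theta)\frac{\Lambda(\one-e_i)}{\Lambda(\one)}\min\Bigl\{1,\frac{\Gamma(H^i)}{M^i}\Bigr\}
\]
satisfies $\EE_\QQ\Sigma=0$. We claim that, for a suitable $K_1$, regular data and $\kappa\ge K_1\delta$,
\begin{equation}\label{eq:claim}
\bigl|\Sigma+\psi'(U)-\gamma(\partial_\zeta\Gamma-\zeta\Gamma)\bigr|\le K_1\delta\bigl\{(1+|\zeta|)^{15}+\kappa^{-1}1_{|U-u|\le3\kappa}\bigr\},
\end{equation}
where $\Gamma=\Gamma(H)$.

By Lemma~\ref{lem:active}, $\gamma\Gamma$ and $\gamma|\partial_\zeta\Gamma|$ are at most $C_u$. Also $|\Sigma|\le Km$ and $\delta\ge m^{-1/2}/K$. So \eqref{eq:claim} holds when $|\zeta|>m^{1/10}$. In Steps 2 and 3 we assume $|\zeta|\le m^{1/10}$. Then $\xi(1+|\zeta|)\le K\eta$, and Proposition~\ref{prop:expand}(ii) gives $|D_i|\le K\eta\Pi$ and $|D_i'(0)|\le S/2$.

\textbf{Step 2: linearization.} Lemma~\ref{lem:active} applies to $H_s=H+sD_i$ for $0\le s\le1$, and $S+|H_s'(0)|\ge(S+|T|)/2$. Let dots denote derivatives in $s$. On a side that is active for $H_s$,
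\[
|\dot N_\pm|\le K\eta N_\pm,\qquad |\ddot N_\pm|\le K\eta^2N_\pm .
\]
In particular,
\begin{equation}\label{eq:first}
|\Gamma(H^i)-\Gamma|\le K\eta/(S+|T|).
\end{equation}
While both sides are active, $|\dot U_s|\le K\eta\le\kappa$, by \eqref{eq:delta} and the choice of $K_1$. So if $U_s\in[z,z+\kappa]$ for one $s$, then $|U_s-u|\le3\kappa$ for all $s\in[0,1]$. We have
\[
\ddot\Gamma=\Gamma_-\ddot N_-+\Gamma_+\ddot N_++N\psi''(U_s)\dot U_s^2,
\]
and $\psi''$ vanishes outside $[z,z+\kappa]$. Taylor's theorem therefore gives
\begin{equation}\label{eq:second}
|\Gamma(H^i)-\Gamma-\cL[D_i]|\le\frac{K\eta^2}S\bigl(1+\kappa^{-1}1_{|U-u|\le3\kappa}\bigr),
\end{equation}
where
\[
\cL[D]=-\Gamma_-\int_{-t_*}^0De^{-H}-\Gamma_+\int_0^{t_*}De^{-H}.
\]

\textbf{Step 3: summation.} As $\Gamma(H^i)/M^i\le K/(mS)\le1$, the truncation in $\Sigma$ has no effect. Use Proposition~\ref{prop:expand}(iv), and then the identity $\omega_i(Y_i-\theta)=v_i+\omega_i(\hat\theta-\theta)$. Since $|\hat\theta-\theta|\le|T|+S|\zeta|$, \eqref{eq:first} yields
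\[
\Sigma=(\hat\theta-\theta)\Gamma+\sum_iv_i\{\Gamma(H^i)-\Gamma\}+O\bigl(K\eta(1+|\zeta|)\bigr).
\]
By \eqref{eq:second}, Proposition~\ref{prop:expand}(iii) and Lemma~\ref{lem:active}, the sum over $i$ equals $\cL[T-H'+\gamma^2t]$, up to an error allowed in \eqref{eq:claim}. Direct calculation gives $\cL[T]=-T\Gamma$, $\cL[\gamma^2t]=\gamma\,\partial_\zeta\Gamma$ and
\[
\cL[-H']=\Gamma_-\{e^{-H(-t_*)}-1\}+\Gamma_+\{1-e^{-H(t_*)}\}=-\psi'(U)+O(C_u/m).
\]
Since $\hat\theta-\theta-T=-\gamma\zeta$, this proves \eqref{eq:claim}.

\textbf{Step 4: removing the smoothing.} Under $\QQ$, the variable $\zeta$ is standard normal and independent of the data. Hence $\partial_\zeta\Gamma-\zeta\Gamma$ has mean zero given any regular data. Put $\Omega(\kappa)=\QQ(|U-u|\le\kappa)$. From \eqref{eq:claim} and \eqref{eq:bad}, with $\delta_1=C\bar\delta$,
\begin{equation}\label{eq:smooth}
|\EE_\QQ f_z(U)-z-\kappa/2|\le\delta_1\{1+\Omega(3\kappa)/\kappa\}\qquad(\delta_1\le\kappa\le u_0/8).
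\end{equation}
We may assume that $\kappa_0=12\delta_1\le u_0/8$. The function $f_{u+\kappa}-f_{u-2\kappa}$ dominates the indicator of $[u-\kappa,u+\kappa]$. So, for $\kappa_0\le\kappa\le u_0/8$,
\[
\frac{\Omega(\kappa)}\kappa\le4+\frac12\cdot\frac{\Omega(3\kappa)}{3\kappa}.
\]
For $\kappa>u_0/8$ the left side is at most $8/u_0$. By iteration, this bound holds for all $\kappa\ge\kappa_0$. Finally take $\kappa=\kappa_0$ in \eqref{eq:smooth}, and use $f_{u-\kappa}\le1_{[0,u)}\le1_{[0,u]}\le f_u$.
\end{proof}

\section{Proofs for length and efficiency}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Take $u=\alpha/2$. For regular data and $|t|\le1/\epsilon$, Lemma~\ref{lem:F}(i),(iii) and \eqref{eq:sizes} give $H''(t)\le K\epsilon^2$. Put $T=\hat\theta+\gamma\zeta-\vartheta$. Then $H(t)\le tT+1$ for $|t|\le t_1=1/(K\epsilon)$, and $t_1\le t_*$.

If $T>0$, convexity gives $N_+\le1/T$, while $N_-\ge(e^{t_1T}-1)/(eT)$. For $\vartheta\in\widehat C_\alpha$ we have $N_-/N_+\le2/\alpha$, so $t_1T\le\log(1+2e/\alpha)$. The case $T<0$ is symmetric. Thus, for regular data,
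\begin{equation}\label{eq:len}
\widehat C_\alpha\subset\{\vartheta:|\hat\theta+\gamma\zeta-\vartheta|\le K\epsilon\}.
\end{equation}
All data sets are regular by \eqref{eq:amax}, which also gives $\epsilon^2\le4LB^2\rho$. In addition,
\begin{equation}\label{eq:aell}
a\le2L\sqrt{\{\lambda+\ell(\one)\}/m},
\end{equation}
and $\EE_\QQ\ell(\one)\le\log\EE_\QQ[1/\Lambda(\one)]\le\log(1/\pi)$. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We may assume $C'\Xi^C\le\sqrt m$, with large constants. Put $B=\max(1,20\sigma_1\Xi)$, and define
\begin{gather*}
\cG_1=\Bigl\{\max_{i\le n}|Y_i|\le B/2,\ \ \sum_{i\le m}(Y_i-\bar Y)^2\ge m\sigma_0^2/2\Bigr\},\\
\cG=\cG_1\cap\{\ell(\one)\le16\Xi\}.
\end{gather*}
The first condition in $\cG_1$ fails with probability at most $2ne^{-10\Xi}$. The second fails only if $|\bar Y-\theta|>\sigma_0/2$ or $\sum_{i\le m}(Y_i-\theta)^2<3m\sigma_0^2/4$. Both events have probability exponentially small in $m$. This follows from Bernstein's inequality and from the lower tail bound for sums of independent nonnegative variables with bounded second moments. Hence $\PP(\cG_1^c)\le Ce^{-9\Xi}$.

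On $\cG_1\setminus\cG$, Lemma~\ref{lem:argmax} and \eqref{eq:b} give
\[
\sqrt{\ell(\one-e_i)}\ge\sqrt{\ell(\one)}-B^2\sqrt{L/m}\ge2\sqrt\Xi .
\]
So $\Lambda(\one)$ and $\Lambda(\one-e_i)$ are both at most $e^{-4\Xi}$ there. Using the Cauchy--Schwarz inequality on $\cG_1^c$, the left side of \eqref{eq:bad} is at most $C'(m/\pi)e^{-4\Xi}\le C'/m$.

On $\cG$, \eqref{eq:aell} gives $a\le C\Xi^{3/2}/\sqrt m$. Hence $B^2a\le1$, $K\le C'\Xi^C$, and the data are regular. Also $a^i\le2a\le m^{-2/5}$, so $\xi=0$. Finally, $S^2\ge\|v\|_2^2\ge\sigma_0^2/(Km)$ by \eqref{eq:sizes}. Thus $\delta=a^2\rho^2/S^3\le C'\Xi^C/\sqrt m$, and Proposition~\ref{prop:stein} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By translation, take $\theta=0$. Write $\tO(x)$ for a quantity bounded by $m^{o(1)}x$. We work on the event $\cG$ of the previous proof. We also require that $|\zeta|\le\Xi$ and that
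\[
\Bigl|\sum_{i\in A\cap\cR}Y_i\Bigr|+\Bigl|\sum_{i\in A\cap\cR}(Y_i^2-\sigma^2)\Bigr|\le\Xi\sqrt m
\]
for each of the at most $2Le^\lambda$ candidate children $A$ of the ancestors of $\cR$. The last requirement fails with probability at most $CLe^{\lambda-c_\sigma\Xi^2}=o(\pi)$, by Bernstein's inequality. So all requirements hold with $\QQ$-probability tending to one.

We have $h_i=\tO(m^{-1/2})$ and $\gamma=\tO(m^{-31/60})$. Expanding the exponentials in \eqref{eq:def1} gives
\begin{gather*}
v_i=Y_i/m+\tO(m^{-3/2}),\qquad \hat\theta+h^\top v=\bar Y+\tO(m^{-1}),\\
S^2=\sigma^2/m+\tO(m^{-31/30}).
\end{gather*}

Let $t=\tO(\sqrt m)$. We compare reweighting by $\one+tv$ with shifting the responses in $\cR$ by $t\sigma^2/m$. Up to a term common to all candidates, $\sqrt{n_l}$ times a gain is the sum of $(\sum_Aw_jY_j)^2/\sum_Aw_j$ over the two children $A$. By the displays above, the pairs $(\sum_Aw_jY_j,\sum_Aw_j)$ produced by the two operations differ by $\tO(1)$. Both pairs lie in a convex cone on which $(x,y)\mapsto x^2/y$ has Lipschitz constant $\tO(1)$. Hence the gain differences $b_{l,s}$ agree to $\tO(m^{-1/2})$.

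Lemma~\ref{lem:argmax} and \eqref{eq:b} give $\ell_l(\one+tv)=\tO(1)$. A second use of Lemma~\ref{lem:argmax} gives $F(\one+tv)=\log\Lambda^{\rm sh}(t\sigma^2/m)+\tO(m^{-1/2})$. Therefore
\[
-H(t)=-\frac{\sigma^2t^2}{2m}-t(\bar Y-\vartheta)+\log\frac{\Lambda^{\rm sh}(t\sigma^2/m)}{\Lambda^{\rm sh}(0)}+\tO(m^{-1/60}).
\]
Apart from the error term, this is the logarithm of the integrand in \eqref{eq:gauss} at $x=t\sigma^2/m$, normalized to equal one at $t=0$.

By \eqref{eq:len}, $\vartheta=\tO(m^{-1/2})$ on $\widehat C_\alpha$. For such $\vartheta$, since selection probabilities are at most one, both normalized integrands are bounded on their whole domains by
\[
\exp\{16\Xi+\tO(|t|/\sqrt m)-\sigma^2t^2/(4m)\}.
\]
Their integrals outside a suitable window $|t|\le m^{1/2+o(1)}$ tend to zero, while their integrals over $[-1,1]$ tend to $2$. So $\widehat P-P^{\rm G}\to0$ uniformly on $\widehat C_\alpha$. Both pivots are decreasing, so they differ by at most $\alpha/2+o(1)$ elsewhere. Let $\alpha\downarrow0$.
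\end{proof}

\section{Proof of the lower bounds}

Suppose that two laws have targets at distance $x$, and that their conditional laws are within $1/4$ in total variation. Under the first law, an interval with coverage $3/4$ under both contains both targets with conditional probability at least $1/4$. So the two laws force length $x$. We use this in parts (a)--(c).

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
\textbf{Step 1: the design.} Use the blocks of Section~\ref{sec:example}, with one copy of $X^0$ and $k$ copies each of $X^1$ and $X^2$. Give each $A_j$ a deterministic response in $[-3,3]$, chosen so that
\[
\beta_1=3,\qquad\beta_2=-3,\qquad\beta_0=(9-8g/\sqrt m)^{1/2}.
\]
The responses in $\cR$ are i.i.d.\ signs with mean $\tanh(\nu/2)$. The fit splits on $X^0$, and then splits both children on a given copy of $X^1$. Each second-level split has probability $1/(2k)$, whatever the data.

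Let $V=\sum_{i\le m}Y_i/2$, which is an integer. Let $\Psi(x_1,x_2)$ be the function in Lemma~\ref{lem:argmax} with $k$ arguments equal to $x_1$ and $k$ equal to $x_2$. By \eqref{eq:blocks}, the log probability of the root split is the concave function
\[
f(V)=\Psi\Bigl(-g+\frac{(\beta_0-3)V}{2\sqrt m},\ -g+\frac{(\beta_0+3)V}{2\sqrt m}\Bigr).
\]

\textbf{Step 2: curvature.} Put $\Theta=(g^2\log k)^{1/4}\le g$, $J=\lceil\sqrt m/\Theta\rceil$ and $y=3J/(2\sqrt m)\ge1/\Theta$. We show that
\begin{equation}\label{eq:curv}
f(J)+f(-J)-2f(0)\le-c .
\end{equation}
By symmetry and concavity of $\Psi$, $f(J)+f(-J)\le2\Psi(-g-y,-g+y)$. Let $Z$ have density proportional to $\Phi(z)^{2k}\phi(z+g)$. Since $\mq=-(\log\Phi)''$ is positive and decreasing,
\begin{equation}\label{eq:ratio}
e^{\Psi(-g-y,-g+y)-f(0)}=\EE\Bigl\{\frac{\Phi(Z-y)\Phi(Z+y)}{\Phi(Z)^2}\Bigr\}^k\le\EE e^{-ky^2\mq(Z)/2}.
\end{equation}
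Define $z_1$ by $\mr(z_1)=g/(4k)$, and put $z_2=z_1+2/g$. As $1\le g\le\sqrt k$, we have $c\sqrt{\log k}\le z_1\le C\sqrt{\log k}$. Beyond $z_1$, the log density of $Z$ has slope at most $-g/2$, so $\PP(Z>z_2)\le1/e$. For $z\le z_2$,
\[
\mq(z)\ge z_2\mr(z_2)\ge z_1\mr(z_1)e^{-2(z_2+1)/g}\ge c\,\Theta^2/k .
\]
So \eqref{eq:ratio} is at most $1-c$, which proves \eqref{eq:curv}.

\textbf{Step 3: two laws.} Let $\nu_0=-\{f(J)-f(-J)\}/(2J)$. On $[-J,J]$, Lemma~\ref{lem:argmax} gives $|f|\le Cg^2$ and $|f'|\le Cg/\sqrt m$. Hence $|\nu_0|\le Cg/\sqrt m$.

Under $\nu_0$, the conditional log probability of $V=j$ is, up to a constant, $f(j)+\nu_0j+\log\binom m{m/2+j}$. This is concave in $j$, and by \eqref{eq:curv} it falls by at least $c$ from $0$ to $\pm J$. So $\QQ(|V|\ge jJ)\le2e^{-cj}$ for all integers $j\ge0$.

Let $\nu_1=\nu_0+c_1/J$. The conditional likelihood ratio is proportional to $e^{c_1V/J}$. For a small absolute constant $c_1$, the total variation distance is therefore at most $1/4$. Both $\nu_0$ and $\nu_1$ are $O(g/\sqrt m)=O(1)$, so the means differ by at least $c/J\ge c\Theta/\sqrt m$. Finally, under both laws,
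\[
\pi\ge(2k)^{-2}e^{f(0)}\PP(V=0)\ge\frac{e^{f(0)-m\nu^2/8}}{(2k)^2(m+1)}\ge e^{-Cg^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
The responses in $\cR$ are i.i.d.\ on $\{0,B/2\}$, with mean $B/8$ or $3B/8$. There are $m+L-1$ other observations, all with response $B$. The predictors are the indicator of $\cR$ and the indicators of $L-1$ of the other observations. The fit removes these observations one at a time, and then splits off $\cR$.

At a level $l<L$, all singleton splits have the same gain. The gain of splitting off $\cR$ exceeds it by
\[
D=\frac1{\sqrt{n_l}}\Bigl\{\frac{m(n_l-m)}{n_l}-\frac{m^2}{n_l(n_l-1)}\Bigr\}(B-\bar Y)^2 .
\]
For large $m$, the coefficient of $(B-\bar Y)^2$ is at least $\sqrt m/4$. So $D\ge B^2\sqrt m/16$, and raising one response from $0$ to $B/2$ lowers $D$ by at least $B^2/(8\sqrt m)$.

As a function of $D\ge0$, $\log\Lambda_l$ is concave, is at least $-\log L$ at zero, and is at most $-D^2/4$. Its slope is therefore at most $-D/8$ in the range that occurs. Raising one response thus multiplies $\Lambda$ by at least $e^{cLB^4}$. Under either law, the conditional probability that some response in $\cR$ is zero is at most $3me^{-cLB^4}\le1/8$. Both conditional laws give probability at least $7/8$ to the same data set.
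\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Besides $\cR$, take blocks $A_+$ and $A_-$ of size $N$, with responses $2$ and $-2$. The predictors are the indicators of $\cR$ and of $A_+$, and the fit splits off $\cR$. Its probability given the data is $\Phi(-D/\sqrt2)$, where
\[
D=\frac1{\sqrt{2N+m}}\Bigl\{8N-\frac{mN}{m+N}(\bar Y+2)^2\Bigr\}.
\]
As $N\to\infty$ with the leaf data fixed, this probability is asymptotic to $c_N\exp\{2m(\bar Y+2)^2\}$, where $c_N$ does not depend on those data.

Let each response in $\cR$ equal a large number $y_0$ with probability $e^{-y_0^2}$. Otherwise let it equal $0$ under the first law and $1$ under the second. The moment condition holds, and the means differ by at least $1/2$. Consider a configuration with $j$ responses different from $y_0$. In the limit, its conditional probability relative to the configuration with $j=0$ is at most
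\[
\exp\{jy_0^2-2jy_0(y_0-1)\}=\exp\{-j(y_0^2-2y_0)\}.
\]
There are at most $m^j$ such configurations. Choose $y_0$ large, and then $N$ large. Both conditional laws then give probability at least $7/8$ to the configuration with $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(d)]
The family contains all deterministic response vectors. So, for each data set, the interval must contain $\bar Y$ with probability at least $3/4$. Under the law in Section~\ref{sec:example}, it must also contain $0$ with conditional probability at least $3/4$.

By \eqref{eq:slope}, changing one response in $\cR$ from $1$ to $-1$ multiplies the selection probability by at least $e^8$. Hence $\QQ(Y_i=1)\le e^{-8}$, and Markov's inequality gives $\QQ(\bar Y>-1/2)\le4e^{-8}$. The length is therefore at least $1/2$ with conditional probability at least $1/2-4e^{-8}>1/4$.
\end{proof}

\end{document}
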